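\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\lmax}{\lambda_{\max}}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
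\numberwithin{equation}{section}
\title{Operator norm rigidity for Wigner and Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ and $Y_n$ be two $r$-tuples of $n\times n$ random matrices, each made of independent Wigner or Wishart matrices whose entries have a finite fourth moment. The two tuples have the same limiting distribution, and their joint law is arbitrary. We show that if $X_n-Y_n$ tends to zero in the normalized Hilbert--Schmidt norm, then, in probability,
$$\min_{U\ \mathrm{unitary}}\ \max_{i\le r}\ \|UX_n^{(i)}U^*-Y_n^{(i)}\|\longrightarrow 0$$
for the operator norm. This follows from a deterministic theorem of Weyl--von Neumann type for asymptotically free matrices, and from a form of strong asymptotic freeness which holds simultaneously for all matrix coefficients of size $o(n)$. We deduce concentration at speed $n^2$ for operator norm statistics, a converse to the theorem of Haagerup and Thorbj\o rnsen, and the exact threshold below which a deformation of rank $o(n)$ of a Wigner tuple is undone by a change of basis.
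\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 60B20, 46L54, 46L05.\\
\noindent{\it Key words}: Random matrices, strong asymptotic freeness, approximate unitary equivalence.

\section{Introduction}

Let $X_n=(X_n^{(1)},\dots,X_n^{(r)})$ be a tuple of independent GUE matrices and let $x=(x_1,\dots,x_r)$ be a free semicircular system. Voiculescu \cite{V} proved that
\begin{equation}\label{weak}
\tr_n p(X_n)\longrightarrow\tau(p(x))
\end{equation}
for every noncommutative polynomial $p$, and Haagerup and Thorbj\o rnsen \cite{HT} proved that
\begin{equation}\label{strong}
\|p(X_n)\|\longrightarrow\|p(x)\|.
\end{equation}
Schultz \cite{S} treated the other Gaussian ensembles. Capitaine and Donati-Martin \cite{CD} obtained \eqref{strong} for Wishart matrices, and for Wigner matrices whose entries are symmetric and satisfy a Poincar\'e inequality. A finite fourth moment is enough \cite{A}, and \eqref{strong} is now known for many other models (see \cite{CM,BC,BvH,CGV} and the survey \cite{vH}).

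These theorems locate the spectrum of each polynomial. We ask how much they say about the tuple itself. With $\|M\|_2=(\tr_nM^*M)^{1/2}$, put
$$d_\infty(X,Y)=\min_U\max_i\|UX^{(i)}U^*-Y^{(i)}\|,\qquad d_2(X,Y)=\min_U\max_i\|UX^{(i)}U^*-Y^{(i)}\|_2,$$
where $U$ is unitary. When $r=1$, \eqref{weak} and \eqref{strong} fix all the ordered eigenvalues, so they determine $X_n$ up to $o(1)$ for $d_\infty$. When $r\ge2$ they do not: by a volume count, two independent GUE tuples stay apart even for the smaller distance $d_2$. The most one can hope for is that $d_2$ is the only remaining obstruction. We prove that this is so. For two tuples of independent Wigner or Wishart matrices with finite fourth moments, the same limit and an arbitrary joint law,
\begin{equation}\label{aim}
d_2(X_n,Y_n)\longrightarrow0\quad\Longrightarrow\quad d_\infty(X_n,Y_n)\longrightarrow0
\end{equation}
in probability (Theorem \ref{main}). For instance, resampling $o(n)$ rows and columns of $r$ Wigner matrices moves them by an amount of order one in operator norm. By \eqref{aim}, a single change of basis has the same effect on all $r$ matrices, up to $o(1)$.

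Concentration and transport inequalities are adapted to $d_2$, and \eqref{aim} carries them over to $d_\infty$. We obtain the following results.
\begin{itemize}
\item Assume a logarithmic Sobolev inequality for the entries. After one event of vanishing probability is removed, every function which is Lipschitz for $d_\infty$ concentrates at speed $n^2$, instead of the usual speed $n$ (Theorem \ref{conc}).
\item The theorem of \cite{HT} has a converse. A random tuple with relative entropy $O(n)$ with respect to the GUE satisfies \eqref{strong} if and only if it can be coupled with a GUE tuple at $d_\infty$ distance $o(1)$. There is a version for every entropy $o(n^2)$ (Theorem \ref{converse}).
\item For a Wigner tuple $X_n$ and a bounded deterministic tuple $E_n$ of rank $o(n)$,
\begin{equation}\label{bbp}
d_\infty(X_n+E_n,X_n)\longrightarrow0\quad\Longleftrightarrow\quad\limsup_n\Big\|\sum_{i=1}^rE_n^{(i)}\otimes\overline{E_n^{(i)}}\Big\|\le1
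\end{equation}
(Theorem \ref{deformed}). For $r=1$ this is the threshold for the appearance of outliers \cite{BBP,CDF}. For several spikes of rank one, an outlier transition for a particular block matrix is established in \cite{YSL}.
\end{itemize}

The closest earlier results come from the classification of $C^*$-algebras. Schafhauser \cite{Sc} passes from $2$-norm uniqueness to operator norm uniqueness for nuclear embeddings by working in the trace-kernel ideal, and Hua and White \cite{HW} do so for embeddings of nuclear algebras into ultraproducts of matrices. These theorems concern amenable traces, and the trace of a semicircular system is not amenable for $r\ge2$. We keep the framework of \cite{Sc}. We replace nuclearity by a property which random matrices do have, and $KK$-theory by a direct construction. The proof has four steps.

\medskip\noindent{\bf Step 1: All coefficients at once.} The linearisation lemma of \cite{HT,CD} involves matrix coefficients of fixed size. Growing sizes were considered by Pisier \cite{P}, and the size $e^{o(n)}$ is reached in \cite{CGV} for coefficients chosen independently of the matrices. We need coefficients which depend on the matrices. A union bound on the estimate of \cite{CGV} allows this up to size $o(\sqrt n)$. We reach the size $o(n)$, which is optimal, and call the resulting property {\it uniform convergence}. The other steps are deterministic.

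\medskip\noindent{\bf Step 2: A path.} Two uniformly convergent tuples which are close in $2$-norm are joined by a path of uniformly convergent tuples, along which only a part of rank $o(n)$ moves. The construction is a localized form of the rotation used by Julg and Valette \cite{JV} and Germain \cite{Ge} in the $K$-theory of trees and free products.

\medskip\noindent{\bf Step 3: Embedding small pieces.} The moving part of each tuple of the path is found again inside $X_n$. This is a finite dimensional form of Voiculescu's absorption theorem \cite{V76}.

\medskip\noindent{\bf Step 4: A cyclic shift.} Permuting these pieces cyclically turns $X_n$ into $Y_n$, with an error equal to the mesh of the path. This device comes from the stable uniqueness theorems of classification theory \cite{Li,DE}.

\medskip
The argument gives no rate in \eqref{aim}. Section 2 sets up the notations and proves three lemmas, and Section 3 states the results we quote. Steps 2 to 4 are carried out in Section 4, and Step 1 in Section 5. Section 6 contains the three consequences.

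\section{Notations and preliminaries}

The dimension $n$ runs through an infinite subset of $\N$, so that every statement applies to subsequences.
\begin{itemize}
\item $M_n$ is the algebra of complex $n\times n$ matrices, $\|M\|_{HS}=(\Tr M^*M)^{1/2}=\sqrt n\,\|M\|_2$, and $\lmax$ is the top of the spectrum. The norm of a tuple is the largest norm of its members, and identities between tuples are understood member by member. Tensor products of $C^*$-algebras are minimal.
\item $x=(x_1,\dots,x_r)$, where each $x_i$ is a finite family of self-adjoint elements of a unital $C^*$-algebra $\cA$ with a faithful tracial state $\tau$. We assume that the unital $C^*$-algebras $\cA_i$ generated by the $x_i$ are free and exact, and generate $\cA$. In Sections 5 and 6 each $x_i$ is a single element, so exactness is automatic. We write $\cF=L^2(\cA,\tau)$, with cyclic vector $\Omega$.
\item A {\it tuple} $X=(X^{(1)},\dots,X^{(r)})$ is a system of self-adjoint operators indexed like $x$.
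\item $\cP(d,k)$ is the set of self-adjoint polynomials $P=\sum_wa_w\otimes w$, where $w$ runs over the words of length at most $d$ and the $a_w$ are contractions in $M_l$ for some $l\le k$. For a tuple $X$ of matrices, put
$$\Delta_{d,k}(X)=\sup_{P\in\cP(d,k)}\big(\lmax P(X)-\lmax P(x)\big)\ \ge0,\qquad \Delta_{d,0}(X)=0.$$
On bounded sets, $\Delta_{d,k}$ is Lipschitz for $d_\infty$, uniformly in $k$ and $n$.
\end{itemize}

\begin{definition}
A sequence $X_n$ of tuples in $M_n$ {\rm converges uniformly} to $x$ if \eqref{weak} holds and if $\Delta_{d,k_n}(X_n)\to0$ for every $d$ and every sequence $k_n=o(n)$.
\end{definition}

\noindent The choice $k_n=1$ gives the usual strong convergence \eqref{strong}.

Let $\cQ=\ell^\infty(M_n)/c_0(M_n)$, with the norm $\limsup_n\|\cdot\|$. Let $\cJ$ be the ideal of classes of sequences with $\|b_n\|_2\to0$. Removing the singular values below $\|b_n\|_2^{1/2}$ shows that each element of $\cJ$ has a representative of rank $o(n)$. Projections of $\cJ$ lift to projections of rank $o(n)$, and unitaries of $\cQ$ lift to unitaries.

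Given $1\le k_n=o(n)$, put
$$\cC=\ell^\infty(M_{k_n})/c_0,\qquad \cQ'=\ell^\infty(M_{k_n}\otimes M_n)/c_0 .$$
Then $\cC$ and $\cQ$ are commuting subalgebras of $\cQ'$. The reduced free product $\cA$ is exact by Dykema's theorem \cite{D}. Hence, if a polynomial $P$ with coefficients in $\cC$ is represented by $(P_n)$,
\begin{equation}\label{exact}
\|P(x)\|_{\cC\otimes\cA}=\limsup_n\|P_n(x)\|.
\end{equation}
This identity holds for an arbitrary sequence of sizes $k_n$.

Let $T$ be a tuple commuting with a unital representation of $\cC$. We call $T$ {\it tempered} if $\|P(T)\|\le\|P(x)\|_{\cC\otimes\cA}$ for all $P$ with coefficients in $\cC$. This means that $T$ defines a representation of $\cC\otimes\cA$. We call $T^{(i)}$ tempered if the inequality holds for polynomials in the $i$-th family alone. Temperedness passes to reducing subspaces, direct sums and norm limits.

A tuple in $\cQ$ is called {\it uniform} if it is tempered in $\cQ'$ for every $k_n=o(n)$. By \eqref{exact}, the class of a bounded sequence $(X_n)$ is uniform if and only if $\Delta_{d,k_n}(X_n)\to0$ for all $d$ and all $k_n=o(n)$. Indeed, one passes from $\lmax$ to the norm by considering $P^*P$, and back by adding a constant to $P$.

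\begin{lemma}\label{compress}
Let $\cS\subset\cA$ be finite dimensional and $\eta>0$. Let $\kappa_D$ be the compression to $\cF_{\le D}=\{p(x)\Omega:\deg p\le D\}$. For some $D$, we have $\|(\id\otimes\kappa_D)(T)\|\ge(1-\eta)\|T\|$ for all $k$ and all $T\in M_k\otimes\cS$.
\end{lemma}
\begin{pf}
Otherwise there are $T_D\in M_{k_D}\otimes\cS$ of norm one with $\|(\id\otimes\kappa_D)(T_D)\|<1-\eta$. They define an element $T$ of $\cC\otimes\cS$, which has norm one by \eqref{exact}. The spaces $\cF_{\le D}$ increase to a dense subspace of $\cF$, so
$$\|T\|=\sup_{D'}\|(\id\otimes\kappa_{D'})(T)\|=\sup_{D'}\limsup_D\|(\id\otimes\kappa_{D'})(T_D)\|\le1-\eta,$$
a contradiction.
\end{pf}

The next lemma is the $\sigma$-ideal property of \cite{KR}, which has a direct proof for matrices.

\begin{lemma}\label{cutoff}
Let $T_m\in\cQ$ and $b_m\in\cJ$, $m\ge1$, be self-adjoint. There are $h\in\cJ$ with $0\le h\le1$ and a projection $e\in\cJ$ such that $hT_m=T_mh$, $hb_m=b_m$ and $eh=h$.
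\end{lemma}
\begin{pf}
Choose self-adjoint representatives, those of the $b_m$ having rank $o(n)$. Fix $L$. Let $W_0\subset\C^n$ be the span of the ranges of $b_{1,n},\dots,b_{L,n}$, and put $W_{l+1}=W_l+\sum_{m\le L}T_{m,n}W_l$. Then $\dim W_L=o(n)$. Let $e_n$ be the projection on $W_L$, and let $h_n$ be the average of the projections on $W_0,\dots,W_{L-1}$. It is the identity on $W_0$. For $m\le L$, the matrix $T_{m,n}$ is block tridiagonal with respect to the flag $(W_l)$. The matrix $h_n$ is scalar on each block and changes by $1/L$ or $0$ from one block to the next. Hence $\|[h_n,T_{m,n}]\|\le2\|T_{m,n}\|/L$. Now let $L$ tend to infinity with $n$, so slowly that $\dim W_L$ is still $o(n)$.
\end{pf}

\begin{lemma}\label{generic}
Let $X$ be the class of a bounded sequence satisfying \eqref{weak}. Let $e\in\cJ$ be a projection and let $b\in\cJ$. There is $j\in\cJ$ such that, for every polynomial $p$,
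$$j^*p(X)j=\tau(p(x))\,e,\qquad b\,p(X)\,j=0 .$$
\end{lemma}
\begin{pf}
Lift $e$ to projections $e_n$ of rank $k_n=o(n)$, and $b$ to matrices $b_n$ of rank $o(n)$. Fix $L$. We choose unit vectors $v_1,\dots,v_{k_n}$ one after the other. The vector $v_a$ is taken orthogonal to $w(X_n)v_{a'}$ for $a'<a$ and to the range of $w(X_n)b_n^*$, for all words $w$ of length at most $L$. These conditions define a subspace of codimension $o(n)$. For a uniform unit vector $v$ in it, $\langle w(X_n)v,v\rangle$ has mean $\tau(w(x))+o(1)$ and variance $O(1/n)$. So we can require $\langle w(X_n)v_a,v_a\rangle=\tau(w(x))+o(1)$ for all these words, uniformly in $a$.

Let $j_n$ send an orthonormal basis of the range of $e_n$ to the $v_a$, and vanish on $\ker e_n$. The two identities hold for $\deg p\le L$. We conclude by letting $L$ tend slowly to infinity.
\end{pf}

\noindent In the sequel $c$ and $C$ are positive constants which do not depend on $n$ and may change from line to line.

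\section{Results taken from earlier work}

\noindent{\bf (A) Completely bounded maps} (\cite{BO}, Chapter 1 and Appendix B). Let $\cS$ be an operator system and let $\phi:\cS\to M_k$ be unital and self-adjoint. Then $\|\phi\|_{cb}=\|\id_{M_k}\otimes\phi\|$ (Smith's lemma). Suppose that $\cS\subset B(E)$ with $\dim E<\infty$ and that $\|\phi\|_{cb}\le1+\eta\le2$. By the theorems of Wittstock and Stinespring, there is an isometry $v:\C^k\to E\otimes\C^{k\dim E}$ such that
$$\|v^*(y\otimes1)v-\phi(y)\|\le C\eta\|y\|,\qquad y\in\cS,$$
with an absolute constant $C$.

\medskip\noindent{\bf (B) Linearisation} (\cite{A}; \cite{BMS}, Section 3). For each self-adjoint $*$-polynomial $q$ there is a self-adjoint matrix $L$ of $*$-polynomials of degree at most one with the following property. Put $L_\lambda=\diag(\lambda,0,\dots,0)-L$. For any operators $T$, $\lambda-q(T)$ is invertible if and only if $L_\lambda(T)$ is, and then
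$$\|(\lambda-q(T))^{-1}\|\le\|L_\lambda(T)^{-1}\|\le C\big(1+\|(\lambda-q(T))^{-1}\|\big),$$
where $C$ depends only on $q$ and on a bound for $\|T\|$.

\medskip\noindent{\bf (C) Gaussian matrices} (\cite{CGV}, Theorem 1.1). Let $G_n$ be a tuple of independent GUE matrices and $s$ a free semicircular system. Let $P_n$ be deterministic polynomials of bounded degree, with coefficients of size $e^{o(n)}$. Then $\|P_n(G_n)\|\le(1+o(1))\|P_n(s)\|$ in probability. We only use sizes at most $n$.

\medskip\noindent{\bf (D) Universality of the spectrum} (\cite{BvH}, Theorem 2.6). Let $M$ be a self-adjoint $N\times N$ random matrix such that $M^\circ=M-\EE M$ is a sum of independent centered self-adjoint matrices of norm at most $R$. Put $\sigma^2=\|\EE (M^\circ)^2\|$ and $\sigma_*^2=\sup_{\|u\|=\|v\|=1}\EE|\langle M^\circ u,v\rangle|^2$. Let $G$ be the Gaussian matrix with the same mean and covariance. With probability at least $1-Ne^{-t}$, the spectra of $M$ and $G$ are within Hausdorff distance $C(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt)$.

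\medskip\noindent{\bf (E) Extreme eigenvalues} (\cite{BY}; \cite{BS}, Chapter 5). Consider a Hermitian $n\times n$ matrix, or an $n\times p$ matrix with $p/n\to\alpha\ge1$. Suppose that its independent real coordinates, normalized as in Section 5, are i.i.d.\ and centered, with variance $\eta^2$ and a finite fourth moment. Its norm converges in probability to $2\eta$ in the first case and to $(\sqrt\alpha+1)\eta$ in the second. In the second case the smallest singular value converges to $(\sqrt\alpha-1)\eta$.

\section{The deterministic case}

In this section $X_n$ and $Y_n$ are deterministic and satisfy the following hypothesis.

\medskip\noindent{\bf (H)} {\it Both sequences converge uniformly to $x$, and $\|X_n-Y_n\|_2\to0$. For each $i$, at least one of the following holds:

{\rm (a)} $x_i$ is a single element whose spectrum is an interval;

{\rm (b)} $Y_n^{(i)}=W_nX_n^{(i)}W_n^*$ for unitaries $W_n$, which may depend on $i$, with $\|W_n-1\|_2\to0$.}

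\medskip\noindent We denote by $X$ and $Y$ the classes of the two sequences in $\cQ$.

\subsection{A rotation}

Let $\cE=\C\omega\oplus\cF^{\oplus r}$, where $\omega$ is a unit vector. Let $\Omega_i$ be the cyclic vector of the $i$-th copy of $\cF$, and write $\Pi_\xi$ for the projection on a vector $\xi$. Let $v_i=v_i(\theta)$ be the rotation of the plane $(\omega,\Omega_i)$ which sends $\omega$ to $\cos\theta\,\omega+\sin\theta\,\Omega_i$, extended by the identity. Let $T$ be a tuple on a Hilbert space $H$, commuting with a representation of $\cC$. We define a tuple $T_\theta$ on $\cE\otimes H$ by
\begin{equation}\label{rot}
T_\theta^{(i)}=\Pi_{v_i\omega}\otimes T^{(i)}+y_i\otimes1,\qquad y_i=v_i\,(0\oplus x_i^{\oplus r})\,v_i^* .
\end{equation}
Thus we add to $T$ copies of $x$, and then conjugate the $i$-th family by $v_i\otimes1$.

\begin{lemma}\label{rotation}
If $T$ is tempered, then $T_\theta$ is tempered for every $\theta$. If each $T^{(i)}$ is tempered, then $T_{\pi/2}$ is tempered.
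\end{lemma}
\begin{pf}
First take $T=x$ on $H=\cF$. We show that $x_\theta$ is unitarily equivalent to a multiple of $x$. By freeness, $\cF$ is the direct sum of $\C\Omega$ and of the spaces $H^\circ_{i_1}\otimes\dots\otimes H^\circ_{i_m}$, where $H_i^\circ=L^2(\cA_i)\ominus\C1$ and consecutive indices are distinct. Let $\cF_i$ be the sum of those with $i_1=i$. Grade $\cE\otimes\cF$ by the total length of the words, $\omega$ having length zero. The operators $v_i\otimes1$ preserve this grading.

Let $\pi_i$ be the representation of $\cA_i$ defined by $x_\theta^{(i)}$, and put
$$R_i=(v_i\omega\otimes\cF_i)\oplus(\cF_i^{\oplus r}\otimes\cF).$$
If $a\in\cA_i$ and $\tau(a)=0$, then $\pi_i(a)$ maps $R_i^\perp$ into $R_i$ and raises the degree by one there. These images span a dense subspace of $R_i$. Both facts are clear for $\theta=0$, and conjugation by $v_i\otimes1$ gives them in general.

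The spaces $R_i$ are graded and mutually orthogonal. Let $\cN$ be the orthogonal complement of their sum. An alternating product $\pi_{i_1}(a_1)\cdots\pi_{i_m}(a_m)$ of centered elements maps $\cN$ into $R_{i_1}$. Therefore
$$\langle p(x_\theta)\xi,\xi'\rangle=\tau(p(x))\langle\xi,\xi'\rangle,\qquad\xi,\xi'\in\cN .$$
By induction on the degree, $\cN$ is cyclic. So $p(x)\Omega\otimes\xi\mapsto p(x_\theta)\xi$ is a unitary from $\cF\otimes\cN$ onto $\cE\otimes\cF$ which intertwines $x\otimes1$ and $x_\theta$.

For a general $T$, \eqref{rot} gives a finite expansion $P(T_\theta)=\sum_mB_m\otimes P_m(T)$. The operators $B_m\in B(\cE)$ and the polynomials $P_m$ do not depend on $T$. If $T$ is tempered, it defines a representation of $\cC\otimes\cA$, which is completely contractive. Hence
\begin{equation}\label{cc}
\|P(T_\theta)\|\le\Big\|\sum_mB_m\otimes P_m(x)\Big\|=\|P(x_\theta)\|=\|P(x)\|.
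\end{equation}

Finally let $\theta=\pi/2$, so that $v_i\omega=\Omega_i$ and $y_i\Omega_i=0$. In the $i$-th copy of $\cF$, let $\cE_i$ be spanned by $\Omega_i$ and by the words whose last index $i_m$ is not $i$. Each $\cE_i$ is invariant under all the $y_l$ and all the $\Pi_{\Omega_l}$. So is the orthogonal complement $\cE_0$ of $\cE_1\oplus\dots\oplus\cE_r$. The restriction of $P(T_{\pi/2})$ to $\cE_i\otimes H$ involves only the family $T^{(i)}$, and its restriction to $\cE_0\otimes H$ involves none. Thus the inequality in \eqref{cc} holds on each of these subspaces as soon as each $T^{(i)}$ is tempered.
\end{pf}

\subsection{A path of uniform tuples}

\begin{proposition}\label{path}
There is a norm continuous path of uniform tuples in $\cQ$ which goes from $X$ to $Y$ and is constant modulo $\cJ$.
\end{proposition}
\begin{pf}
We first join the families one at a time. In case (a), put $X^{(i)}(t)=(1-t)X^{(i)}+tY^{(i)}$. Its spectrum lies in that of $x_i$, so it is tempered, because commutative $C^*$-algebras are nuclear. In case (b), the class of $(W_n)$ is $\exp(b)$ for a skew-adjoint $b\in\cJ$, and we put $X^{(i)}(t)=e^{tb}X^{(i)}e^{-tb}$. This is tempered too. In both cases $X(t)-X$ lies in $\cJ$. The whole tuple $X(t)$ need not be tempered, and we now correct it.

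Apply Lemma \ref{cutoff} to the rational values of $t$. By continuity we obtain $h$ and $e$ such that, for all $t$,
\begin{equation}\label{hrel}
hX(t)=X(t)h,\qquad h(X(t)-X)=X(t)-X,\qquad eh=h.
\end{equation}
Apply Lemma \ref{generic} $r$ times, with $b=e+\sum_{l<i}j_lj_l^*$ at the $i$-th step. We obtain $j_1,\dots,j_r\in\cJ$ with
\begin{equation}\label{jrel}
j_l^*p(X)j_i=\delta_{il}\,\tau(p(x))\,e,\qquad e\,p(X)j_i=0 .
\end{equation}
For $s,t\in[0,1]$, define
$$V_i(s)=\exp\Big(\frac{\pi s}2(j_ih-hj_i^*)\Big),\qquad S^{(i)}(s,t)=V_i(s)X^{(i)}(t)V_i(s)^* .$$
Then $S(0,0)=X$, $S(0,1)=Y$, and $S(s,t)-X$ lies in $\cJ$. It suffices to prove that $S(s,t)$ is uniform when $t\in\{0,1\}$ or $s=1$, since these three sides of the square form the required path.

Fix $k_n=o(n)$ and represent $\cQ'$ faithfully on a Hilbert space $\cH$. Let $H$ be the closure of $h\cH$. It reduces $\cC$ and $X(t)$, and $e$ is the identity on it. On $H^\perp$ we have $X(t)=X$. By \eqref{jrel}, the map
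$$\omega\otimes\xi\mapsto\xi,\qquad p(x)\Omega_i\otimes\xi\mapsto p(X)j_i\xi$$
identifies $\cE\otimes H$ with a subspace of $\cH$. This subspace reduces $\cC$, $X(t)$ and the $V_i(s)$. On its orthogonal complement $V_i(s)=1$ and $S(s,t)=X$, which is tempered.

On $\cE\otimes H$, the operator $V_i(s)$ is the rotation $v_i(\theta)$ with the operator valued angle $\theta=\pi sh/2$. Approximate $h$ in norm by step functions of $h$, for which $\{1\}$ is one of the steps and has the value $1$. The spectral projections of $h$ commute with $\cC$ and with $X(t)$. Hence, on $\cE\otimes H$, the tuple $S(s,t)$ is a norm limit of finite direct sums of tuples $T_\theta$, where $T$ is the restriction of $X(t)$ to a spectral subspace of $h$.

If $t\in\{0,1\}$, each such $T$ is tempered. If $s=1$, there are two cases. On a spectral subspace contained in $\{h<1\}$, $T$ is a restriction of $X$ by \eqref{hrel}, so it is tempered. On $\{h=1\}$, the angle is $\pi/2$ and each $T^{(i)}$ is tempered. Lemma \ref{rotation} applies in all cases.
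\end{pf}

\subsection{Embedding small pieces}

\begin{lemma}\label{embed}
Let $S$ be a uniform tuple in $\cQ$, let $e\in\cJ$ be a projection and let $b\in\cJ$. There is $w\in\cJ$ such that
$$w^*w=e,\qquad bw=0,\qquad w^*Xw=eSe,\qquad w^*X^2w=eS^2e .$$
If moreover $h=h^*$ commutes with $S$ and $eh=h$, then $Xwh=wSh$.
\end{lemma}
\begin{pf}
Let $\cS\subset\cA$ be spanned by $1$, the members of $x$ and their squares. Extract from them a basis $p_0(x)=1,p_1(x),\dots,p_q(x)$. The linear relations which hold for $x$ also hold for $X$ and for $S$. So we only need $w^*p_m(X)w=ep_m(S)e$ for $0\le m\le q$, together with $bw=0$.

Lift $e$ to projections $e_n$ of rank $k_n=o(n)$, and $S$ to a bounded sequence of tuples $S_n$. Define unital self-adjoint maps
$$\phi_n:\cS\to e_nM_ne_n\simeq M_{k_n},\qquad\phi_n(p_m(x))=e_np_m(S_n)e_n .$$
The elements of the unit ball of $M_{k_n}\otimes\cS$ have uniformly bounded coefficients. Since $S$ is uniform, $\|\id_{M_{k_n}}\otimes\phi_n\|\le1+o(1)$. By (A), $\|\phi_n\|_{cb}\le1+o(1)$.

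Fix $0<\eta<1/2$ and take $\kappa=\kappa_D$ from Lemma \ref{compress}. For $n$ large, the map $\phi_n\circ\kappa^{-1}$ on $\kappa(\cS)$ has completely bounded norm at most $1+2\eta$. By (A), there are isometries $v_n:e_n\C^n\to\cF_{\le D}\otimes\C^{k_n'}$, with $k'_n=k_n\dim\cF_{\le D}=o(n)$, such that
\begin{equation}\label{stine}
\|v_n^*(\kappa(y)\otimes1)v_n-\phi_n(y)\|\le C\eta\|y\|,\qquad y\in\cS .
\end{equation}
Identify $\C^{k_n'}$ with the range of a projection $e_n'\in M_n$. Let $(q_a(x)\Omega)_a$ be an orthonormal basis of $\cF_{\le D}$. Write $v_n=\sum_aq_a(x)\Omega\otimes v_{a,n}$, where $v_{a,n}\in e_n'M_ne_n$, and let $v_a\in\cJ$ be the class of $(v_{a,n})_n$. Let $j$ be given by Lemma \ref{generic} for $e'$ and $b$, and put
$$w_\eta=\sum_aq_a(X)\,j\,v_a\in\cJ .$$
Then $bw_\eta=0$. Moreover
$$w_\eta^*p(X)w_\eta=\sum_{a,a'}\tau\big(q_a(x)^*p(x)q_{a'}(x)\big)v_a^*v_{a'}$$
is the class of $v_n^*(\kappa(p(x))\otimes1)v_n$. So $w_\eta^*w_\eta=e$, and by \eqref{stine} the other identities hold up to $C\eta$. Choose contractive representatives of the $w_\eta$ and let $\eta$ tend to zero slowly enough with $n$. This gives $w$.

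For the last assertion, note that $eSh=Sh$. Hence
$$h(Xw-wS)^*(Xw-wS)h=h\big(eS^2e-eSeS-SeSe+SeS\big)h=0 .$$
\end{pf}

\subsection{The main theorem}

\begin{theorem}\label{rigid}
Under {\rm(H)}, there are unitaries $U_n\in M_n$ such that
$$\|U_nX_nU_n^*-Y_n\|\longrightarrow0\qquad\mbox{and}\qquad\|U_n-1\|_2\longrightarrow0 .$$
In particular, suppose that each $x_i$ is a single element whose spectrum is an interval, and that $X_n$ converges uniformly to $x$. Then, for an arbitrary sequence of tuples $Y_n$,
$$d_\infty(X_n,Y_n)\to0\quad\Longleftrightarrow\quad d_2(X_n,Y_n)\to0\ \mbox{ and $Y_n$ converges uniformly to $x$}.$$
\end{theorem}
\begin{pf}
Fix $\epsilon>0$. By Proposition \ref{path}, there are uniform tuples $S_0=X,S_1,\dots,S_m=Y$ in $\cQ$ with $S_l-X$ in $\cJ$ and $\|S_l-S_{l-1}\|\le\epsilon$. By Lemma \ref{cutoff}, choose new $h$ and $e$ such that
$$hS_l=S_lh,\qquad h(S_l-X)=S_l-X,\qquad eh=h .$$
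Put $w_0=e$. For $l=1,\dots,m-1$, let $w_l$ be given by Lemma \ref{embed} for $S_l$, $e$ and $b=\sum_{l'<l}w_{l'}w_{l'}^*$. The row $W=(w_0,\dots,w_{m-1})$ satisfies $W^*W=1_m\otimes e$. For $l\ge1$ we have $hw_l=0$, and therefore $Yw_l=Xw_l$. Put
\begin{align*}
D&=\diag(S_0,S_1,\dots,S_{m-1}),\\
D'&=\diag(S_m,S_1,\dots,S_{m-1}),\\
D''&=\diag(S_{m-1},S_0,\dots,S_{m-2}).
\end{align*}
Then $\|D'-D''\|\le\epsilon$, and
\begin{equation}\label{inter}
XWh=WDh,\qquad YWh=WD'h,\qquad X-Y=W(D-D')W^* .
\end{equation}

Let $u(t)$, $t\in[0,1]$, be a continuous path of scalar unitary $m\times m$ matrices such that $u(0)=1$ and $u(1)$ is the cyclic permutation with $u(1)Du(1)^*=D''$. Let $u=u(h)\in M_m(\cQ)$. It commutes with $1_m\otimes X$. It acts as $u(1)$, on either side, on $D-1_m\otimes X$ and on $D''-1_m\otimes X$. Hence $uD=D''u$.

The entries of $u-1$ are continuous functions of $h$ which vanish at $0$. So $W^*W$ acts as a unit on $u-1$, and
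$$U=1+W(u-1)W^*$$
is a unitary in $1+\cJ$. For the same reason, the first two identities of \eqref{inter} remain true when $h$ is replaced by $u-1$ or by $u^*-1$. We obtain
\begin{align*}
UX-YU&=X-Y+W\big((u-1)D-D'(u-1)\big)W^*\\
&=W(uD-D'u)W^*=W(D''-D')uW^* .
\end{align*}
Thus $\|UXU^*-Y\|\le\epsilon$. We lift $U$ to a sequence of unitaries and let $\epsilon$ tend to zero slowly with $n$. This proves the first assertion.

In the equivalence, the implication from right to left follows by first conjugating $Y_n$ so that $\|X_n-Y_n\|_2\to0$. The other implication holds because $d_2\le d_\infty$ and $\Delta_{d,k}$ is Lipschitz for $d_\infty$.
\end{pf}

\noindent{\bf Remark:} The size $o(n)$ is optimal, and ordinary strong convergence is not enough. Let $r\ge2$, and let $x_1,x_2$ be single elements with continuous distribution functions $F_1,F_2$. The elements $\exp(2\pi\sqrt{-1}F_i(x_i))$ are free Haar unitaries. So, for any $M$, suitable words $u_1,\dots,u_M$ in them are free Haar unitaries, and $\|\sum a_l\otimes u_l\|\le2\sqrt M$ for all contractions $a_l$ \cite{HP}. Let $U_l$ be the same functions of $X_n$. If $\Delta_{d,k_n}(X_n)\to0$ for all $d$, polynomial approximation gives $\|\sum a_l\otimes U_l\|\le2\sqrt M+o(1)$ for all contractions $a_l\in M_{k_n}$. On the other hand, for any projection $e$ of rank $k_n$,
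$$\Big\|\sum_l\overline{eU_le}\otimes U_l\Big\|\ge\frac1{k_n}\sum_l\|eU_le\|_{HS}^2 .$$
If $k_n\ge\delta n$ and $e$ is Haar distributed, the mean of the right side is at least $\delta M-o(1)$. Taking $M$ large, we see that no sequence can converge simultaneously for all coefficients of size $\delta n$.

If $e$ commutes with the tuple, the right side equals $M$. Now take a GUE tuple $X_n$, keep its two diagonal blocks of sizes $k_n$ and $n-k_n$, where $k_n\to\infty$ and $k_n=o(n)$, and rescale each block to be GUE. The resulting tuple $Y_n$ satisfies \eqref{weak} and \eqref{strong}, and $\|X_n-Y_n\|_2\to0$. But $Y_n$ does not converge uniformly, whereas $X_n$ does by Theorem \ref{uniform} below. So $d_\infty(X_n,Y_n)$ does not tend to zero.

\section{The Wigner and Wishart cases}

Let $\mu$ be a centered law on $\mathbb R$ with variance one and a finite fourth moment. A {\it Wigner matrix} is a Hermitian matrix $Z$ for which the variables $\sqrt nZ_{jj}$, $\sqrt{2n}\,\mathrm{Re}Z_{jk}$ and $\sqrt{2n}\,\mathrm{Im}Z_{jk}$, $j<k$, are independent with law $\mu$. A {\it Wishart matrix} is a product $ZZ^*$, where $Z$ has size $n\times p(n)$ with $p(n)/n\to\alpha\ge1$, and all the variables $\sqrt{2n}\,\mathrm{Re}Z_{jk}$, $\sqrt{2n}\,\mathrm{Im}Z_{jk}$ are independent with law $\mu$.

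A {\it standard tuple} $X_n$ consists of $r$ independent matrices of either type, each with its own $\mu$ and $\alpha$. We write $Z_n$ for the underlying matrices $Z$. The limit $x$ is a free family of semicircular and Marchenko--Pastur elements, whose spectra are intervals.

We say that a sequence of random tuples {\it converges uniformly in probability} if \eqref{weak} holds in probability and if, for all $d$ and $\epsilon>0$, there is $\delta>0$ such that
\begin{equation}\label{U}
\PP\big(\Delta_{d,\delta n}(X_n)>\epsilon\big)\longrightarrow0 .
\end{equation}

\subsection{Deterministic coefficients}

\begin{lemma}\label{fixed}
Let $X_n$ be a standard tuple whose entries are all Gaussian, or all bounded. The following hold in probability.

{\rm(i)} For deterministic $P_n\in\cP(d,n)$, $\lmax P_n(X_n)\le\lmax P_n(x)+o(1)$.

{\rm(ii)} For deterministic projections $e_n$ of rank $o(n)$ and any polynomial $p$,
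\begin{equation}\label{iso}
\|e_np(X_n)e_n-\tau(p(x))e_n\|\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{pf}
Suppose first that the entries are Gaussian. For GUE matrices, (i) follows from (C) after adding a constant to $P_n$. A Wishart matrix is reduced to this case by the coupling of \cite{CM}. Diagonalize it and a GUE matrix $G$ in the same Haar distributed basis, with the eigenvalues in increasing order. By (E) and the convergence of the spectral measures, both lists of eigenvalues are uniformly close to the quantiles of their limits. So the Wishart matrix is $f(G)+o(1)$ in norm, where $f$ is the continuous nondecreasing map which transports one limit law to the other. It remains to approximate $f$ by polynomials.

For (ii), unitary invariance allows us to replace $p(X_n)$ by $Up(X_n)U^*$, where $U$ is Haar distributed and independent of $X_n$. Condition on $X_n$, which has bounded norm with high probability. For a fixed unit vector $v$, concentration on the sphere shows that $\langle Up(X_n)U^*v,v\rangle$ is within $\epsilon$ of $\tr_np(X_n)$, except with probability $Ce^{-cn\epsilon^2}$. A $\frac18$-net of the unit sphere of $e_n\C^n$ has $e^{o(n)}$ points, and (ii) follows.

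Now let the entries be bounded. Both statements have the form
$$\|q(A_n,1\otimes Z_n)\|\le\lambda_n+o(1).$$
Here $q$ is a fixed scalar $*$-polynomial, $A_n$ is a bounded deterministic family in $M_{k_n}\otimes M_n$ with $k_n\le n$, and $\lambda_n$ is bounded. Replacing $q$ by $q^*q$, we may suppose that $q$ is self-adjoint with nonnegative values. We include the identity in $A_n$, so that $q$ has no constant term, and we pad all matrices with zeros to make them square of the same size.

Let $L_\lambda$ be given by (B). The matrix $L_\lambda(A_n,1\otimes Z_n)$ satisfies the assumptions of (D) with $N\le Cn^2$, $\sigma\le C$ and $R,\sigma_*\le C/\sqrt n$. Take $t=3\log n$. Its spectrum is then within $o(1)$ of that of its Gaussian version, with probability tending to one.

Let $\lambda\ge\lambda_n+\epsilon$. By the Gaussian case and (B), the Gaussian version has no spectrum in $[-2c,2c]$, where $c$ depends on $\epsilon$ but not on $\lambda$. So $L_\lambda(A_n,1\otimes Z_n)$ has no spectrum in $[-c,c]$. By (B) again, $q(A_n,1\otimes Z_n)$ has no spectrum in $(\lambda-c,\lambda+c)$. All this holds with probability tending to one. Since $\|q(A_n,1\otimes Z_n)\|\le C$ with high probability by (E), a bounded number of values of $\lambda$ suffices to conclude.
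\end{pf}

\subsection{Flat vectors}

We identify a vector $\psi\in\C^k\otimes\C^n$ with a $k\times n$ matrix, so that $(a\otimes b)\psi=a\psi b^{\mathsf T}$. We write $|\psi|$ for its Hilbert norm. A unit vector of rank $l$ is called {\it $K$-flat} if its singular values are at most $\sqrt{K/l}$.

\begin{lemma}\label{flat}
For all $\Lambda,\epsilon>0$ there is $K$ with the following property. If $T=\sum_ma_m\otimes b_m\in M_k\otimes M_n$ is self-adjoint and $\sum_m\|a_m\|\|b_m\|\le\Lambda$, there is a $K$-flat vector $\psi$ with $\langle T\psi,\psi\rangle\ge\lmax T-\epsilon$.
\end{lemma}
\begin{pf}
Fix an integer $M\ge2$. Split the singular value decomposition of a top unit eigenvector as $\sum_{u\ge0}\psi_u$, where $\psi_u$ carries the singular values in $(M^{-u-1},M^{-u}]$. The trace norm of $\psi_u$ is at most $M^{u+1}|\psi_u|^2$, and the operator norm of $\psi_{u'}$ is at most $M^{-u'}$. Hence
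$$\sum_u\sum_{u'\ge u+2}|\langle T\psi_{u'},\psi_u\rangle|\le\Lambda\sum_u|\psi_u|^2\sum_{u'\ge u+2}M^{u+1-u'}=\frac\Lambda{M-1}.$$
Also $\sum_u|\langle T\psi_{u+1},\psi_u\rangle|\le\Lambda$, so some residue class of $u$ modulo $M$ contributes at most $\Lambda/M$ to this sum. Cut the integers after each $u$ in that class. For each resulting block $B$, put $\psi_B=\sum_{u\in B}\psi_u$. Then
$$\sum_B\langle T\psi_B,\psi_B\rangle\ge\lmax T-\frac{4\Lambda}{M-1},\qquad\sum_B|\psi_B|^2=1 .$$
For $M$ large, one of the vectors $\psi_B/|\psi_B|$ satisfies the required inequality. Its nonzero singular values are within a factor $M^M$ of each other, so it is $M^{2M}$-flat.
\end{pf}

\subsection{All coefficients at once}

A flat vector of rank $l$ gives concentration at speed $nl$, while the coefficients acting on it have only $O(l^2)$ degrees of freedom. This is the reason for the size $o(n)$.

\begin{proposition}\label{scales}
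Let $X_n$ be a standard tuple. Suppose that the entries are all Gaussian, or that each $\mu$ is the image of the standard Gaussian law by a bounded Lipschitz function. For all $d,\epsilon,R$ there are $c,\delta>0$ and $n_0$ such that, for $n\ge n_0$ and every integer $k\ge0$,
$$\PP\big(\Delta_{d,\delta n}(X_n)>\Delta_{d,k}(X_n)+\epsilon,\ \|Z_n\|\le R\big)\le2e^{-cn(k+1)} .$$
\end{proposition}
\begin{pf}
By (E), we may enlarge $R$ so that $\PP(\|Z_n\|\le R)\to1$. On this event, Lemma \ref{flat} applies to all the matrices $P(X_n)$, $P\in\cP(d,n)$, with the error $\epsilon/4$ and one constant $K\ge1$. If $P$ has coefficients in $M_l$, put
$$f_P(X)=\max\big\{\langle P(X)\psi,\psi\rangle:\ \psi\in\C^l\otimes\C^n,\ |\psi|=1,\ \|\psi\|\le\sqrt{K/l}\big\}-\lmax P(x),$$
where $\|\psi\|$ is the largest singular value.

For such $\psi$ and a contraction $a$, we have $|\langle(a\otimes b)\psi,\psi\rangle|\le\sqrt{K/l}\,\|b\|_{HS}$. Write $Z_n$ as a function of a standard Gaussian vector $g$. If two values $g,g'$ both give $\|Z_n\|\le R$, the corresponding tuples satisfy
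$$\|w(X_n)-w(X_n')\|_{HS}\le C\|Z_n-Z_n'\|_{HS}\le C|g-g'|/\sqrt n$$
for all words of length at most $d$. So $f_P(X_n)$ is $C/\sqrt{nl}$-Lipschitz in $g$ on this set. Extend it to the whole space with the same constant. Lemma \ref{fixed}(i) holds for every sequence of polynomials. Hence, for $n\ge n_0$, the median of the extension is at most $\epsilon/4$ for all $P\in\cP(d,n)$. Gaussian concentration gives
\begin{equation}\label{onepoly}
\PP\big(f_P(X_n)>\epsilon/2,\ \|Z_n\|\le R\big)\le e^{-2cnl}.
\end{equation}
On $\{\|Z_n\|\le R\}$, $f_P$ is Lipschitz in the coefficients of $P$ for the operator norm. So a net of $e^{Cl^2}$ polynomials approximates every $f_P$ of size $l$ within $\epsilon/4$. Take $\delta=\min(1,c/C)$. For $l\le\delta n$, \eqref{onepoly} yields
\begin{equation}\label{allpoly}
\PP\big(f_P(X_n)>3\epsilon/4\mbox{ for some $P$ of size $l$},\ \|Z_n\|\le R\big)\le e^{-cnl}.
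\end{equation}

Now suppose that the event of the statement occurs. There are $P_0\in\cP(d,\delta n)$ and a $K$-flat vector $\psi$, of some rank $l\le\delta n$, such that
$$\langle P_0(X_n)\psi,\psi\rangle-\lmax P_0(x)>\Delta_{d,k}(X_n)+3\epsilon/4 .$$
Compress the coefficients of $P_0$ to the range of $\psi$. This gives a polynomial $P$ of size $l$ with $\lmax P(x)\le\lmax P_0(x)$. So $f_P(X_n)>\Delta_{d,k}(X_n)+3\epsilon/4$. This forces $l>k$, and we sum \eqref{allpoly} over $k<l\le\delta n$.
\end{pf}

\begin{theorem}\label{uniform}
Every standard tuple converges uniformly in probability, and satisfies \eqref{iso}.
\end{theorem}
\begin{pf}
Suppose first that the entries are as in Proposition \ref{scales}. The case $k=0$ gives \eqref{U}, and Lemma \ref{fixed} gives \eqref{iso}. The convergence \eqref{weak} is classical. Indeed the matrices $Z_n$ are rescaled blocks of larger independent Wigner matrices. By \cite[Theorem 5.4.5]{AGZ}, applied with diagonal projections, the limits of the traces are the same as in the Gaussian case.

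A general $\mu$ is the law of $\varphi_0(g)$, with $g$ standard Gaussian. Given $\eta>0$, choose a bounded Lipschitz function $\varphi$ such that $\varphi(g)$ is centered, has variance one, and satisfies $\EE(\varphi(g)-\varphi_0(g))^2\le\eta^2$. Apply (E) to the differences of the entries. This couples $X_n$ with a tuple $X'_n$ of the previous kind in such a way that $\|X_n-X_n'\|\le C\eta$ with probability tending to one. The quantities in \eqref{weak}, \eqref{U} and \eqref{iso} are Lipschitz for the operator norm on bounded sets, with constants independent of $n$ and $\delta$. Since $\eta$ is arbitrary, the theorem follows.
\end{pf}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X_n$ be a standard tuple with limit $x$. Let $Y_n$ be a standard tuple with the same limit, or any sequence of random tuples which converges uniformly in probability to $x$. There are deterministic sets of tuples $\cG_n$, invariant under unitary conjugation, such that
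$$\PP(X_n\in\cG_n)\to1,\qquad\PP(Y_n\in\cG_n)\to1,$$
and with the following property. For every $\epsilon>0$ there is $\delta>0$ such that, for $n$ large,
\begin{equation}\label{modulus}
A,B\in\cG_n,\quad d_2(A,B)\le\delta\quad\Longrightarrow\quad d_\infty(A,B)<\epsilon .
\end{equation}
In particular, \eqref{aim} holds in probability for every joint law of $X_n$ and $Y_n$.
\end{theorem}
\begin{pf}
By Theorem \ref{uniform}, for each $m$ there is $\delta_m>0$ such that both sequences satisfy \eqref{U} with $d=m$, $\epsilon=1/m$ and $\delta=\delta_m$. Let $\cG_n$ be the set of tuples $A$ such that, for all $m\le m_n$,
$$\Delta_{m,\delta_mn}(A)\le1/m,\qquad|\tr_nw(A)-\tau(w(x))|\le1/m\quad\mbox{for words of length at most $m$}.$$
If $m_n$ tends to infinity slowly enough, both probabilities tend to one. Every sequence $A_n\in\cG_n$ converges uniformly to $x$. If \eqref{modulus} failed, there would be, along a subsequence, $A_n,B_n\in\cG_n$ with $d_2(A_n,B_n)\to0$ and $d_\infty(A_n,B_n)\ge\epsilon$. This contradicts Theorem \ref{rigid}.
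\end{pf}

\section{Consequences}

\subsection{Concentration at speed $n^2$}

\begin{theorem}\label{conc}
Let $X_n$ be a standard tuple whose laws $\mu$ satisfy a logarithmic Sobolev inequality, and let $\cG_n$ be as above. For every $\epsilon>0$ there is $c>0$ such that, for $n$ large and for every real function $F$ which is $1$-Lipschitz for $d_\infty$,
$$\PP\big(X_n\in\cG_n,\ |F(X_n)-m_F|\ge\epsilon\big)\le e^{-cn^2},$$
where $m_F$ is a median of $F(X_n)$. Under a Poincar\'e inequality, the same holds with $e^{-cn}$.
\end{theorem}
\begin{pf}
The event $\{X_n\in\cG_n,\ F(X_n)\le m_F\}$ has probability at least $1/3$. By \eqref{modulus}, its tuples are at $2$-norm distance at least $\delta$ from those of $\{X_n\in\cG_n,\ F(X_n)\ge m_F+\epsilon\}$. The tuples of $\cG_n$ are uniformly bounded. So, on $\{X_n\in\cG_n\}$, the map from the independent variables of laws $\mu$ to $X_n$ is $C/n$-Lipschitz for the $2$-norm. The two events are therefore at Euclidean distance at least $\delta n/C$. The dimension free concentration of product measures \cite{L} gives the upper tail. The lower tail is the same.
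\end{pf}

The set $\cG_n$ does not depend on $F$, so any $e^{o(n^2)}$ such functions concentrate simultaneously. Without the restriction to $\cG_n$, the speed is only $n$, already for the largest eigenvalue of one GUE matrix.

\subsection{A converse to strong asymptotic freeness}

Let $G_n$ be a tuple of independent GUE matrices, with law $\gamma_n$, and let $x$ be a free semicircular system.

\begin{theorem}\label{converse}
Let $Y_n$ be a random tuple whose law $\nu_n$ has relative entropy $H(\nu_n|\gamma_n)\le nk_n$, where $k_n\ge1$ are integers with $k_n=o(n)$. The following are equivalent.

{\rm(i)} There are couplings for which $d_\infty(Y_n,G_n)\to0$ in probability.

{\rm(ii)} $\Delta_{d,Lk_n}(Y_n)\to0$ in probability for all fixed $d$ and $L$.

\noindent If $H(\nu_n|\gamma_n)=O(n)$, they are also equivalent to the convergence in probability of $\|p(Y_n)\|$ to $\|p(x)\|$ for every scalar polynomial $p$.
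\end{theorem}
\begin{pf}
Theorem \ref{uniform} shows that (i) implies (ii). Assume (ii). Then $\|Y_n\|\le3$ with probability tending to one. Talagrand's inequality \cite{T} gives couplings with $\EE\|Y_n-G_n\|_2^2\le2k_n/n\to0$. In particular $Y_n$ satisfies \eqref{weak} in probability.

Let $B_n$ be the set of tuples which appears in Proposition \ref{scales}, with $R=3$ and $k=Lk_n$. By the entropy inequality,
$$\limsup_n\nu_n(B_n)\le\limsup_n\frac{nk_n+\log2}{\log(1/\gamma_n(B_n))}\le\frac1{cL}.$$
With (ii), this gives $\limsup_n\PP(\Delta_{d,\delta n}(Y_n)>2\epsilon)\le1/(cL)$. Here $c$ and $\delta$ do not depend on $L$, so the limit is zero. Thus $Y_n$ converges uniformly in probability, and Theorem \ref{main} gives (i).

Finally, (i) implies the convergence of the norms by \eqref{strong}. Conversely, assume this convergence, and pass to a subsequence along which it is almost sure for all $p$. Then $x\mapsto(Y_n)$ defines a $*$-homomorphism from $\cA$ to $\cQ$. It is contractive on each $M_l\otimes\cA$, which gives (ii) when $k_n$ is bounded.
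\end{pf}

For example, condition a GUE tuple on any event of probability at least $e^{-Cn}$. If no polynomial acquires an outlier, the conditioned tuple is an unconditioned one written in another basis, up to $o(1)$ in operator norm.

\subsection{Deformed Wigner matrices}

Here $x$ is semicircular. We realize $\cF$ as the full Fock space over $\C^r$, with left and right creation operators $\ell_i$ and $\rho_i$, so that $x_i=\ell_i+\ell_i^*$. For a tuple $E$ in $M_k$, put
$$x^E_i=x_i\otimes1+\Pi_\Omega\otimes E^{(i)},\qquad\varrho(E)=\Big\|\sum_iE^{(i)}\otimes\overline{E^{(i)}}\Big\|.$$
The number $\varrho(E)$ is the norm of the map $\Phi_E:M\mapsto\sum_iE^{(i)}ME^{(i)}$ on the Hilbert space $(M_k,\|\cdot\|_{HS})$. It is the square of Pisier's $OH$ norm \cite{P96}.

\begin{lemma}\label{similar}
If $\varrho(E)<1$, then $x^E$ is unitarily equivalent to $x\otimes1$.
\end{lemma}
\begin{pf}
We use the relations $[\rho_i^*,x_l]=\delta_{il}\Pi_\Omega$ of Voiculescu's dual system \cite{V98}. Put $B=\sum_i\rho_i^*\otimes E^{(i)}$. Then $[B,x_i\otimes1]=\Pi_\Omega\otimes E^{(i)}$ and $B(\Pi_\Omega\otimes1)=0$. Hence
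$$(1-B)\,x_i^E=(x_i\otimes1)(1-B).$$
Moreover $B^mB^{*m}=1\otimes\Phi_E^m(1)$ has norm at most $\sqrt k\,\varrho(E)^m$. So $1-B$ is invertible. The two tuples are self-adjoint, so the unitary part of $1-B$ also intertwines them.
\end{pf}

\begin{theorem}\label{deformed}
Let $X_n$ be a standard tuple of Wigner matrices. Let $E_n$ be deterministic tuples, bounded in operator norm, with $\|E_n\|_2\to0$. Then $d_\infty(X_n+E_n,X_n)\to0$ in probability if and only if $\limsup_n\varrho(E_n)\le1$.
\end{theorem}
\begin{pf}
After a change of $o(1)$ in norm, we may suppose that $E_n=e_nE_ne_n$, where $e_n$ is a projection of rank $k_n'=o(n)$. We regard $E_n$ as a tuple in $M_{k_n'}$ and write $\varrho_n=\varrho(E_n)$.

\medskip\noindent{\it Below the threshold.} Multiplying $E_n$ by $1-o(1)$, we may suppose that $\varrho_n<1$. By \eqref{iso} and a diagonal argument, we can shrink the sets $\cG_n$, keeping their probability $1-o(1)$, so that every sequence $A_n\in\cG_n$ satisfies $e\,p(A)\,e=\tau(p(x))e$ in $\cQ$ for all $p$. By Theorem \ref{rigid}, it is enough to show that $A+E$ is uniform for every such sequence.

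Fix $k_n=o(n)$ and represent $\cQ'$ faithfully on $\cH$. The map $p(x)\Omega\otimes\xi\mapsto p(A)\xi$ identifies $\cF\otimes e\cH$ with a subspace which reduces $\cC$, $A$ and $E$. On its orthogonal complement $E=0$, so $A+E$ is tempered there. On $\cF\otimes e\cH$, the tuple $A+E$ acts as $x\otimes1+\Pi_\Omega\otimes E$. The algebra $\ell^\infty(M_{k_n}\otimes M_{k_n'})$ acts on $e\cH$ by a $*$-homomorphism which vanishes on $c_0$. Tensoring this homomorphism with the identity of $B(\cF)$, and using Lemma \ref{similar}, we get
$$\|P(A+E)|_{\cF\otimes e\cH}\|\le\limsup_n\|P_n(x^{E_n})\|=\limsup_n\|P_n(x)\|.$$
By \eqref{exact}, $A+E$ is tempered.

\medskip\noindent{\it Above the threshold.} Pass to a subsequence along which $\varrho_n$ tends to a limit larger than $1$. For a suitable sign, $T=\pm\sum_i\overline{E_n^{(i)}}\otimes E_n^{(i)}$ has largest eigenvalue $\varrho_n$. By Lemma \ref{flat}, there is a $K$-flat vector $\psi$ with $\langle T\psi,\psi\rangle\ge\varrho_n^{7/8}$, where $K$ does not depend on $n$. Let $l$ be its rank and let $Q$ be the projection on its range. With the same sign, put $a_i=\pm\varrho_n^{-3/4}Q\overline{E_n^{(i)}}Q$. Then
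$$\Big\langle\sum_ia_i\otimes E_n^{(i)}\,\psi,\psi\Big\rangle\ge\varrho_n^{1/8},\qquad\varrho(a)\le\varrho_n^{-1/2}.$$
Consider the linear polynomial $P$, with bounded coefficients of size $k_n'$, given by
$$P(x)=\sum_ia_i\otimes x_i-\Big(1+\sum_ia_i^2\Big)\otimes1=-(1-N)^*(1-N),\qquad N=\sum_ia_i\otimes\ell_i .$$
Thus $\lmax P(x)\le0$.

Regard $\psi$ as a vector of $\C^{k_n'}\otimes\Omega\otimes\C^{k_n'}$. Since $\psi\psi^*\le(K/l)Q$,
$$|N^m\psi|^2=\Tr\big(\psi\psi^*\Phi_a^m(Q)\big)\le\frac Kl\Tr\big(Q\,\Phi_a^m(Q)\big)\le K\varrho_n^{-m/2}.$$
Put $\zeta=\sum_{u<m}N^u\psi$. Then $(1-N)\zeta=\psi-N^m\psi$ and $|\zeta|^2\le mK$. The component of $\zeta$ along $\Omega$ is $\psi$. Therefore
$$\langle P(x^{E_n})\zeta,\zeta\rangle\ge-1-K\varrho_n^{-m/2}+\varrho_n^{1/8}\ge c>0$$
for a fixed large $m$.

The vector $\zeta$ is a finite sum $\sum_w(c_w\otimes w(x)\otimes1)\psi$ over words of length less than $m$, with bounded $c_w\in M_{k_n'}$. Put $\zeta_n=\sum_w(c_w\otimes w(X_n))\psi\in\C^{k_n'}\otimes\C^n$. In the expansions of $|\zeta_n|^2$ and of $\langle P(X_n+E_n)\zeta_n,\zeta_n\rangle$, the tuple $X_n$ occurs only through matrices $e_nw(X_n)e_n$. By \eqref{iso}, these two numbers differ from $|\zeta|^2$ and $\langle P(x^{E_n})\zeta,\zeta\rangle$ by $o(1)$ in probability. Hence $\lmax P(X_n+E_n)\ge c$ with probability tending to one. On the other hand, $\lmax P(X_n)\le o(1)$ by Theorem \ref{uniform}. Since $\lmax P(\cdot)$ is Lipschitz for $d_\infty$, the distance $d_\infty(X_n+E_n,X_n)$ stays bounded away from zero along the subsequence.
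\end{pf}

\noindent{\bf Remark:} For spikes of rank one, $E^{(i)}=\theta_iv_iv_i^*$ with unit vectors $v_i$, the number $\varrho(E)$ is the largest eigenvalue of the $r\times r$ matrix $(\theta_i\theta_l|\langle v_i,v_l\rangle|^2)_{i,l}$. The condition in \eqref{bbp} reads $\sum_i\theta_i^2\le1$ when the $v_i$ coincide, and $\max_i|\theta_i|\le1$ when they are orthogonal.

\end{document}
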